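\documentclass[10pt,a4paper,english]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{babel}
\usepackage[sc]{mathpazo}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Trop}{Trop}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
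\newcommand{\mE}{\mathcal E}
\newcommand{\mI}{\mathcal I}
\newcommand{\mL}{\mathcal L}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}

\addtokomafont{section}{\large\rmfamily}
\addtokomafont{subsection}{\normalsize\rmfamily}
\addtokomafont{title}{\rmfamily\mdseries\scshape}

\begin{document}

\title{\large Hilbert--Samuel Series for Schön Subvarieties of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gross attached to each schön subvariety of an algebraic torus a rational function, with coefficients in the ring of lattice polytopes, that determines the $\chi_y$-genus and is multiplicative on generic intersections. We give a short proof of his theorem from textbook material. The function is obtained as the Hilbert--Samuel series of the ideal of the subvariety. One scissors relation moves this series to the ring of lattice polytopes, and one adjunction formula yields its properties. In particular, we need neither Morelli's theorem nor logarithmic forms.
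\end{abstract}

\section{Introduction}

The tropicalization of a subvariety of a torus records its dimension and its intersection numbers, and it is natural to look for polyhedral objects that record more. For the $\chi_y$-genus such an object was found by Gross \cite{Gro17}. The purpose of this note is to construct it, and to establish its properties, by simpler means.

Let $T=\Spec\kappa[M]$ be an $n$-dimensional torus over an algebraically closed field $\kappa$ of characteristic $0$, and let $f_1,\dots,f_k$ be generic Laurent polynomials with Newton polytopes $\Delta_1,\dots,\Delta_k$. Danilov and Khovanski\u\i\ \cite{DK86} gave an algorithm for the $\chi_y$-genus of their common zero locus, and Di Rocco, Haase, and Nill \cite{DHN19} found a closed formula. Gross noticed that this formula becomes a product when it is lifted to the ring $\mL(M)$ of lattice polytopes. If $\Lat\colon\mL(M)\to\Z$ denotes the lattice point count, it reads
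\begin{equation}
\label{eq:ci}
\chi_y\big(V(f_1)\cap\dots\cap V(f_k)\big)=(y-1)^n\Lat\left(\prod_{i=1}^k\frac{1-[\Delta_i]}{1-[\Delta_i]y}\right).
\end{equation}
He accounted for the product by the following theorem on subvarieties that are schön in the sense of Tevelev \cite{Tev07}.

\begin{thm}[{\cite[Thm.\ 1.1]{Gro17}}]
\label{thm:main}
There is a map
\[
Z\longmapsto\chi_y^T(Z)\in\frac1{(y-1)^n}\mL(M)[y]\subseteq\mL(M)[[y]],
\]
defined on the schön subvarieties of $T$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every schön $Z$ satisfies $\chi_y(Z)=\chi_y(T)\Lat\big(\chi_y^T(Z)\big)=(y-1)^n\Lat\big(\chi_y^T(Z)\big)$.
\item If $f$ is a generic Laurent polynomial with Newton polytope $\Delta$, then
\[
\chi_y^T(V(f))=\frac{1-[\Delta]}{1-[\Delta]y}.
\]
\item If $Z$ and $Z'$ are schön and intersect generically, then $\chi_y^T(Z\cap Z')=\chi_y^T(Z)\cdot\chi_y^T(Z')$.
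\end{enumerate}
In (iii), the intersection is called generic if $Z\cap Z'$ is schön of the expected codimension and $\overline{Z\cap Z'}=\overline Z\cap\overline{Z'}$ in all toric varieties whose fan is fine enough.
\end{thm}

The condition on the codimension is tacit in the statement in \cite{Gro17} and is used in its proof. It excludes only cases in which the product formula is false (Remark \ref{rem:codim}).

Our starting point is the expansion
\[
\frac{1-[\Delta]}{1-[\Delta]y}=\sum_{j\geq0}\big([j\Delta]-[(j+1)\Delta]\big)y^j.
\]
As $j\Delta$ is the Newton polytope of $f^j$, the $j$-th coefficient should be thought of as the class of $(f^j)/(f^{j+1})$. For arbitrary $Z$ we therefore take the ideal $\mI$ of its closure in a suitable toric variety $X$ and set
\[
\chi_y^T(Z)=\sum_{j\geq0}\bJ_X[\mI^j/\mI^{j+1}]\,y^j.
\]
Here $\bJ_X\colon K(X)\to\mL(M)$ is the ring homomorphism that sends the dual of the line bundle of a polytope $P$ to $[P]$.

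The proof in \cite{Gro17}, which is the only earlier one we know of, also passes through the Grothendieck ring $K(X)$. It has three main ingredients. The first and deepest is Morelli's embedding of $K(X)$ in $\mL(M)$ \cite{Mor93}, together with its compatibility with Euler characteristics and toric morphisms (see \cite[App.\ A]{EHL23} for another proof of Morelli's theorem, which uses equivariant localization). The second is a formula for $\chi_y$ in terms of logarithmic forms, proved by a double induction on residue sequences. The third is the base change theorem of SGA~6, which enters in two separate arguments. We replace these by two lemmas of a few lines each. Lemma \ref{lem:polytopes} states that
\[
\prod_i\big([R]-[P_i]\big)=0\qquad\text{whenever }R=\conv\Big(\bigcup_iP_i\Big),
\]
and this yields $\bJ_X$. Lemma \ref{lem:adjunction} is an adjunction formula for transverse morphisms. Applied to a toric modification it shows that the choice of $X$ is irrelevant, applied to the boundary strata it gives (i), and applied to a second subvariety it gives (iii).

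Both lemmas have precursors. The first is a variant of Sallee's identity for Minkowski sums \cite{Sal66}. Relations of its shape are familiar for indicator functions of polytopes (cf.\ \cite{Law06}), and the nilpotence of $[R]-1$ goes back to McMullen \cite{McM89}. The relations that we deduce from it in $\mL(M)$ were verified for lattice point counts by Monin and Smirnov \cite{MoS26}. The second lemma goes back, for divisors, to Hirzebruch's virtual $\chi_y$-genus \cite{Hir66}. In the language of motivic Chern classes \cite{BSY10} it is the elementary, smooth case of the pull-back formula for motivic Segre classes \cite{FRW18,Feh20}. The case $Z=T$ of equation \eqref{eq:key} is also known \cite{MaS15}. What we contribute is the direct construction of $\bJ_X$ from the scissors relation, and the reduction of the theorem to these two facts, both of which we prove.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:proof} contains the proof. In Section \ref{sec:trop}, which the proof does not use, we check that our series is the invariant from which Gross builds the refined tropicalization.

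\section{Preliminaries}
\label{sec:prelim}

Varieties are reduced and of pure dimension. They may be reducible or empty, and the empty variety has every codimension. Subvarieties are closed, and intersections and preimages are taken as schemes. Additive maps act on power series coefficient by coefficient.

\subsection*{The Grothendieck ring and the $\chi_y$-genus}

Let $X$ be a smooth projective variety. The Grothendieck group $K(X)$ of coherent sheaves is a ring, with products and pull-backs computed from locally free resolutions. It carries the Euler characteristic $\chi\colon K(X)\to\Z$. For a vector bundle $\mE$ put $\lambda(\mE)=\sum_p[\bigwedge^p\mE](-y)^p$. This is multiplicative in short exact sequences, and the Koszul complex shows that
\begin{equation}
\label{eq:sym}
\lambda(\mE)^{-1}=\sum_{j\geq0}[\Sym^j\mE]\,y^j.
\end{equation}
We write $\Lambda(X)=\lambda(\Omega^1_X)$. If $V\subseteq X$ is a smooth subvariety, we also view $\Lambda(V)$ in $K(X)[y]$, by regarding sheaves on $V$ as sheaves on $X$.

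The $\chi_y$-genus of $X$ is $\chi_y(X)=\chi(\Lambda(X))$. It is extended to all schemes of finite type by the rule $\chi_y(U)=\chi_y(U')+\chi_y(U\setminus U')$ for closed $U'\subseteq U$. For instance, $\chi_y(T)=(y-1)^n$.

\subsection*{The ring of lattice polytopes}

The group $\mL(M)$ has a generator $[P]$ for each nonempty lattice polytope $P\subseteq M_\R$. The relations are $[P+m]=[P]$ for $m\in M$, and the scissors relations $[P]+[Q]=[P\cup Q]+[P\cap Q]$, imposed when all four sets are lattice polytopes. The product is $[P][Q]=[P+Q]$, with the class of a point as its unit. The additive map $\Lat$ is given by $\Lat[P]=|P\cap M|$.

\subsection*{Smooth projective toric varieties}

All toric varieties are normal and have $T$ as their dense torus. A \emph{toric modification} is a proper toric morphism that is the identity on $T$. Given finitely many rational cones, there is a smooth projective fan in which each of them is a union of cones: subdivide by enough hyperplanes and resolve \cite[Thm.\ 11.1.9]{CLS11}.

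Let $X$ be a smooth projective toric variety whose fan has $r$ rays. For a ray $\rho$ let $u_\rho$ be its primitive generator, $D_\rho$ its divisor, and $x_\rho=[\mO_X(-D_\rho)]$. The $D_\rho$ have simple normal crossings. For a set $C$ of rays put $D_C=\bigcap_{\rho\in C}D_\rho$, with $D_\emptyset=X$. We use three standard facts.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The lattice polytopes $P$ whose normal fan is refined by the fan of $X$ correspond bijectively to the base point free invariant divisors $D_P=\sum a_\rho D_\rho$, via $P=\{m\mid\langle m,u_\rho\rangle\geq-a_\rho\text{ for all }\rho\}$. Minkowski sums correspond to sums, lattice translation corresponds to linear equivalence, and $D_P$ pulls back to $D_P$ under toric modifications. The sections of $\mO_X(D_P)$ are the Laurent polynomials supported in $P$, and its higher cohomology vanishes. If $D_P$ is ample, the fan of $X$ is the normal fan of $P$. See \cite[\S4.3, \S\S6.1--6.2, Thm.\ 9.2.3]{CLS11}.
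\item\label{T2} The Euler sequence $0\to\Omega_X^1\to\bigoplus_\rho\mO_X(-D_\rho)\to\mO_X^{\,r-n}\to0$ is exact \cite[Thm.\ 8.1.6]{CLS11}. Hence $[\omega_X]=\prod_\rho x_\rho$ and $\Lambda(X)=(1-y)^{n-r}\prod_\rho(1-x_\rho y)$.
\item\label{T3} The ring $K(X)$ is the quotient of the group ring $\Z[\Pic X]$ by the ideal generated by the products $\prod_{\rho\in C}(1-x_\rho)$ with $D_C=\emptyset$ \cite[Thm.\ 4.10]{BH06}.
\end{enumerate}

The last fact is a form of Hilbert's syzygy theorem, and we recall why, following the idea of \cite{BH06}. The category of coherent sheaves on $X$ is that of finitely generated $\Pic X$-graded modules over the polynomial ring $S=\kappa[z_\rho]$, modulo the modules killed by a product of ideals $\mathfrak p_C=(z_\rho\mid\rho\in C)$ with $D_C=\emptyset$ \cite[\S5.3]{CLS11}. By the syzygy theorem, the Grothendieck group of graded modules is $\Z[\Pic X]$. A module killed by such a product has a finite filtration whose quotients are modules over the polynomial rings $S/\mathfrak p_C$. By the syzygy theorem for these rings, the class of each quotient is a multiple of some $[S/\mathfrak p_C]=\prod_{\rho\in C}(1-x_\rho)$.

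\subsection*{Schön subvarieties of tori}

A subvariety $Z\subseteq T$ is \emph{schön} if in some toric variety $X$ its closure $\overline Z$ is complete and the multiplication map $T\times\overline Z\to X$ is smooth. (Surjectivity, which is required in \cite{Tev07}, is achieved by replacing $X$ with the image.) If moreover $X$ is smooth and projective, we call it \emph{adapted} to $Z$. The following observations are essentially Tevelev's. Let $W$ be a closed subscheme of pure codimension $k$ in a toric variety $X$ such that $T\times W\to X$ is smooth.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $W$ is the closure of $W\cap T$. Indeed, $T\times W$ is reduced, and the preimage $T\times(W\cap T)$ of $T$ is dense in it because smooth maps are open.
\item\label{S2} If $\varphi\colon Y\to X$ is a $T$-equivariant morphism, then $T\times\varphi^{-1}W\to Y$ is a base change of $T\times W\to X$, so it is smooth of relative dimension $n-k$. Thus, if $Y$ is smooth, then $\varphi^{-1}W$ is smooth of codimension $k$ in $Y$.
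\end{enumerate}

It follows that every smooth projective toric variety $X'$ with fine enough fan is adapted to a given schön $Z$. For let $X$ be as in the definition, and assume that each of its cones is a union of cones of $X'$. Then an invariant open subset of $X'$ is a toric modification of $X$. The preimage of $\overline Z$ in it is complete, hence closed in $X'$. By \ref{S2} its multiplication map is smooth, and by \ref{S1} it is the closure of $Z$.

\section[The relative refined chi-y-genus]{The relative refined $\chi_y$-genus}
\label{sec:proof}

We begin on the polyhedral side.

\begin{lem}
\label{lem:polytopes}
Let $R$ be the convex hull of lattice polytopes $P_1,\dots,P_s$. Then $\prod_{i=1}^s([R]-[P_i])=0$ in $\mL(M)$. In particular, the class of every lattice polytope is a unit.
\end{lem}

\begin{proof}
First let $R=\conv(P\cup Q)$. We claim that
\[
(P+R)\cup(Q+R)=R+R\qquad\text{and}\qquad(P+R)\cap(Q+R)=P+Q.
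\]
In each equation one inclusion is obvious. A point of $R+R$ has the form $tp+(2-t)q$ with $p\in P$, $q\in Q$, and $0\leq t\leq2$. It lies in $P+R$ if $t\geq1$, and in $Q+R$ if $t\leq1$. This gives the first equation. A linear form attains its maximum over $R$ on $P$ or on $Q$, so its maximum over $P+Q$ equals its maximum over $Q+R$ or over $P+R$. Hence every linear inequality valid on $P+Q$ is valid on the intersection, which gives the second. The scissors relation now reads $[P][R]+[Q][R]=[R]^2+[P][Q]$, that is,
\[
([R]-[P])\cdot[R]=([R]-[P])\cdot[Q].
\]
For $s\geq2$ take $P=P_s$ and $Q=\conv(P_1\cup\dots\cup P_{s-1})$. In the presence of the factor $[R]-[P_s]$ we may replace $[R]$ by $[Q]$ in all other factors. The product therefore vanishes by induction, the case $s=1$ being trivial. Taking for the $P_i$ the vertices of $R$ gives $([R]-1)^s=0$, so $[R]$ is a unit.
\end{proof}

This is all we need in order to pass from sheaves to polytopes.

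\begin{prop}
\label{prop:J}
For every smooth projective toric variety $X$ there is a unique ring homomorphism $\bJ_X\colon K(X)\to\mL(M)$ with $\bJ_X[\mO_X(-D_P)]=[P]$ for all $P$ as in \ref{T1}. It satisfies
\[
\Lat(\bJ_X(\alpha))=(-1)^n\chi(\alpha\cdot[\omega_X])\qquad\text{and}\qquad\bJ_{X'}(\pi^*\alpha)=\bJ_X(\alpha)
\]
for all $\alpha\in K(X)$ and all toric modifications $\pi\colon X'\to X$ with $X'$ smooth and projective.
\end{prop}

\begin{proof}
As $X$ is projective, every line bundle has the form $\mO_X(D_Q-D_P)$. Sending it to $[P][Q]^{-1}$ defines a ring homomorphism $\Z[\Pic X]\to\mL(M)$, by \ref{T1} and Lemma \ref{lem:polytopes}. To check the relations in \ref{T3}, choose $D_R$ so ample that every $D_R-D_\rho$ is base point free. The polytope $P_\rho\subseteq R$ of this divisor arises from $R$ by moving the facet $F_\rho$ with normal $u_\rho$ inwards by one lattice step. So it contains all vertices of $R$ outside $F_\rho$. If $D_C=\emptyset$, no vertex lies on all $F_\rho$ with $\rho\in C$, and hence $R=\conv\bigcup_{\rho\in C}P_\rho$. The image of $\prod_{\rho\in C}(1-x_\rho)$ is $\prod_{\rho\in C}(1-[R][P_\rho]^{-1})$, which vanishes by Lemma \ref{lem:polytopes}. Thus $\bJ_X$ exists.

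The classes $x=[\mO_X(-D_P)]$ span a subring of $K(X)$. The Koszul complex of $s$ sections of $\mO_X(D_P)$ without common zero gives $(1-x)^s=0$, so this subring contains $x^{-1}$. By \ref{T3} it is all of $K(X)$. This proves uniqueness and reduces both formulas to the case $\alpha=x$, in which they follow from \ref{T1} and Serre duality.
\end{proof}

We turn to the geometric side, where the torus plays no role at first.

\begin{defn}
Let $W$ be a smooth subvariety of codimension $k$ in a smooth projective variety $X$, with ideal sheaf $\mI$. Its \emph{Hilbert--Samuel series} is
\[
H(W)\coloneqq\sum_{j\geq0}[\mI^j/\mI^{j+1}]\,y^j\in K(X)[[y]].
\]
A morphism $\varphi\colon Y\to X$ from a smooth projective variety is \emph{transverse} to $W$ if $\varphi^{-1}W$ is smooth of codimension $k$ in $Y$.
\end{defn}

If $W$ is a divisor and $x=[\mO_X(-W)]$, then $[\mI^j]=x^j$, and so
\begin{equation}
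\label{eq:divisor}
H(W)=\frac{1-x}{1-xy}.
\end{equation}

\begin{lem}
\label{lem:adjunction}
If $\varphi\colon Y\to X$ is transverse to $W$, then $\Lambda(\varphi^{-1}W)=\Lambda(Y)\cdot\varphi^*H(W)$ in $K(Y)[[y]]$.
\end{lem}

\begin{proof}
Let $V=\varphi^{-1}W$, with conormal bundle $\mN^\vee$ in $Y$. Near a point of $W$, the ideal $\mI$ is generated by a regular sequence $g_1,\dots,g_k$, and $\mI^j/\mI^{j+1}$ is the free $\mO_W$-module on the monomials of degree $j$ in the $g_i$. It is thus locally resolved by a sum of Koszul complexes. The $\varphi^*g_i$ cut out $V$, which has codimension $k$, so they again form a regular sequence. Hence these resolutions remain exact under $\varphi^*$, and
\[
\varphi^*[\mI^j/\mI^{j+1}]=[\varphi^*(\mI^j/\mI^{j+1})]=[\Sym^j\mN^\vee].
\]
By \eqref{eq:sym}, the product $\Lambda(Y)\cdot\varphi^*H(W)$ is therefore the image of $\lambda(\Omega_Y^1|_V)\,\lambda(\mN^\vee)^{-1}\in K(V)[[y]]$. This equals $\Lambda(V)$ by the conormal sequence $0\to\mN^\vee\to\Omega^1_Y|_V\to\Omega^1_V\to0$.
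\end{proof}

For $\varphi$ the identity, the lemma says that $H(W)=\Lambda(W)/\Lambda(X)$. In general it can therefore be written as
\begin{equation}
\label{eq:pullback}
H(\varphi^{-1}W)=\varphi^*H(W).
\end{equation}
When $\varphi$ is the inclusion of a subvariety $Y$ transverse to $W$, the projection formula turns it into
\begin{equation}
\label{eq:cut}
\Lambda(Y\cap W)=\Lambda(Y)\cdot H(W)\qquad\text{in }K(X)[[y]].
\end{equation}

\begin{defn}
\label{def:chi}
Let $Z\subseteq T$ be schön, and let $\overline Z$ be its closure in an adapted toric variety $X$. It is smooth by \ref{S2}, and we set
\[
\chi_y^T(Z)\coloneqq\bJ_X\big(H(\overline Z)\big)\in\mL(M)[[y]].
\]
\end{defn}

This does not depend on $X$. Indeed, any two choices have a common smooth projective toric modification. Such a modification $\pi\colon X'\to X$ is transverse to $\overline Z$, and $\pi^{-1}\overline Z$ is the closure of $Z$ in $X'$, by \ref{S2} and \ref{S1}. So $X$ and $X'$ give the same series by \eqref{eq:pullback} and Proposition \ref{prop:J}.

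The next three propositions are the three parts of Theorem \ref{thm:main}.

\begin{prop}
For every schön $Z\subseteq T$, the series $(y-1)^n\chi_y^T(Z)$ is a polynomial, and its image under $\Lat$ is $\chi_y(Z)$.
\end{prop}

\begin{proof}
Let $X$ be adapted to $Z$. Each $D_C$ is a transverse intersection of boundary divisors, and it is transverse to $\overline Z$ by \ref{S2}. Repeated use of \eqref{eq:cut} gives
\[
\Lambda(D_C\cap\overline Z)=\Lambda(X)H(\overline Z)\prod_{\rho\in C}H(D_\rho).
\]
By \eqref{eq:divisor} we have $1-H(D_\rho)=x_\rho(1-y)/(1-x_\rho y)$. Summing over all sets of rays and using \ref{T2}, we obtain
\begin{equation}
\label{eq:key}
\sum_C(-1)^{|C|}\Lambda(D_C\cap\overline Z)=\Lambda(X)H(\overline Z)\prod_\rho\frac{x_\rho(1-y)}{1-x_\rho y}=(1-y)^n[\omega_X]\,H(\overline Z).
\end{equation}
The left side is a polynomial and $[\omega_X]$ is a unit, which proves the first claim. Now apply $\chi$. The left side becomes $\chi_y(Z)$ by inclusion--exclusion, and the right side becomes $(y-1)^n\Lat(\chi_y^T(Z))$ by Proposition \ref{prop:J}.
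\end{proof}

\begin{prop}
If $f$ is generic with Newton polytope $\Delta$, then $V(f)$ is schön and
\[
\chi_y^T(V(f))=\frac{1-[\Delta]}{1-[\Delta]y}.
\]
\end{prop}

\begin{proof}
Let $X$ be a smooth projective toric variety whose fan refines the normal fan of $\Delta$. Let $W$ be the zero scheme of $f$ as a section of the base point free bundle $\mO_X(D_\Delta)$. As in \cite{Kho77}, Bertini's theorem on each orbit shows that at every point of $W$ a local equation has nonzero differential along the orbit. So $W$ is smooth, and the differential of $T\times W\to X$ is everywhere surjective. By \ref{S1} we have $W=\overline{V(f)}$, and $X$ is adapted to $V(f)$. It remains to apply $\bJ_X$ to \eqref{eq:divisor}.
\end{proof}

\begin{prop}
If the schön subvarieties $Z$ and $Z'$ of $T$ intersect generically, then $\chi_y^T(Z\cap Z')=\chi_y^T(Z)\cdot\chi_y^T(Z')$.
\end{prop}

\begin{proof}
Choose $X$ adapted to $Z$, $Z'$, and $Z\cap Z'$, and such that $\overline Z\cap\overline{Z'}=\overline{Z\cap Z'}$. This intersection is smooth of the expected codimension, so $\overline Z$ is transverse to $\overline{Z'}$. Dividing \eqref{eq:cut} by $\Lambda(X)$ gives $H(\overline{Z\cap Z'})=H(\overline Z)H(\overline{Z'})$, and we apply $\bJ_X$.
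\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
In (iii) it suffices that $\overline{Z\cap Z'}=\overline Z\cap\overline{Z'}$ holds as an equality of sets. The right side is then a local complete intersection, so it has no embedded components. It is reduced because its dense open subscheme $Z\cap Z'$ is.
\end{rem}

\begin{rem}
\label{rem:codim}
Without the condition on the codimension, no map could satisfy (i)--(iii). Take $n=1$ and let $Z=Z'$ be the point defined by a generic $f$ with $\Delta=[0,1]$. Then $\chi_y^T(Z)^2=0$ by (ii), because $(1-[\Delta])^2=0$, whereas $\chi_y^T(Z\cap Z)\neq0$ by (i).

In fact the product formula fails whenever $Z\cap Z'$ is nonempty and schön of dimension greater than $e=n-\codim Z-\codim Z'$. By Proposition \ref{prop:J}, the element $\bJ_X(\alpha)$ determines the Hilbert polynomial of $\alpha\in K(X)$ with respect to an ample line bundle. The constant terms of the two sides of (iii) come from $[\mO_{\overline{Z\cap Z'}}]$ and $[\mO_{\overline Z}][\mO_{\overline{Z'}}]$. The Hilbert polynomial of the first class has degree $\dim(Z\cap Z')$. By Riemann--Roch, that of the second has no terms of degree greater than $e$.
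\end{rem}

\section{Refined Tropicalizations}
\label{sec:trop}

Gross obtains the refined tropicalization $\Trop_y(Z)$ as the tropical Chern character of his version of $\chi_y^T(Z)$. We check that the two versions agree, so that the results of \cite[\S4]{Gro17} apply to the series constructed here.

Let $X$ be adapted to $Z$, let $i\colon\overline Z\to X$ be the inclusion, and let $\mN$ be its normal bundle, of rank $k$. Morelli's ring homomorphism $\bI_X\colon K(X)\to\mL(M)$ sends $[\mO_X(D_P)]$ to $[P]$ for ample $D_P$. The invariant of \cite[Def.\ 3.2]{Gro17} is $\bI_X(i_*(G^{-1}))$, where
\[
G=\sum_{p=0}^k(-1)^p\Big[\bigwedge\nolimits^p\mN^\vee\Big]y^{k-p}=(-1)^k[\det\mN]^{-1}\lambda(\mN).
\]

\begin{prop}
The series $\chi_y^T(Z)$ of Definition \ref{def:chi} equals $\bI_X(i_*(G^{-1}))$.
\end{prop}

\begin{proof}
Let $\alpha\mapsto\alpha^\vee$ be the involution of $K(X)$ that dualizes vector bundles. The ring homomorphisms $\bJ_X$ and $\alpha\mapsto\bI_X(\alpha^\vee)$ agree on the duals of ample line bundles, hence everywhere by \ref{T3}. For a vector bundle $\mE$ on $\overline Z$, the sheaf $\mathcal{E}xt^q(i_*\mE,\mO_X)$ is $i_*(\mE^\vee\otimes\det\mN)$ if $q=k$ and is zero otherwise. Taking $\mE=\Sym^j\mN^\vee$ and using \eqref{eq:sym}, we get
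\[
H(\overline Z)^\vee=i_*\big((-1)^k[\det\mN]\,\lambda(\mN)^{-1}\big)=i_*(G^{-1}).\qedhere
\]
\end{proof}

\begin{example}
Let $f$ be generic with Newton polytope the unit square $\Delta$. Since $j\Delta$ has $(j+1)^2$ lattice points, the Hilbert--Samuel series gives
\[
\chi_y(V(f))=(y-1)^2\sum_{j\geq0}\big((j+1)^2-(j+2)^2\big)y^j=y-3.
\]
This is the $\chi_y$-genus of a projective line with four punctures, and it is the value obtained in \cite[\S4]{Gro17} by integrating $\Trop_y(V(f))$.
\end{example}

\begin{thebibliography}{McM89}
\small

\bibitem[BH06]{BH06} L.~A. Borisov and R.~P. Horja, \emph{On the $K$-theory of smooth toric DM stacks}, Contemp. Math. \textbf{401} (2006), 21--42; arXiv:math/0503277.

\bibitem[BSY10]{BSY10} J.-P. Brasselet, J. Schürmann, and S. Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. \textbf{2} (2010), 1--55.

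\bibitem[CLS11]{CLS11} D.~A. Cox, J.~B. Little, and H.~K. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DK86]{DK86} V.~I. Danilov and A.~G. Khovanski\u\i, \emph{Newton polyhedra and an algorithm for calculating Hodge--Deligne numbers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{50} (1986), 925--945.

\bibitem[DHN19]{DHN19} S. Di Rocco, C. Haase, and B. Nill, \emph{A note on discrete mixed volume and Hodge--Deligne numbers}, Adv. in Appl. Math. \textbf{104} (2019), 1--13.

\bibitem[EHL23]{EHL23} C. Eur, J. Huh, and M. Larson, \emph{Stellahedral geometry of matroids}, Forum Math. Pi \textbf{11} (2023), e24.

\bibitem[Feh20]{Feh20} L.~M. Fehér, \emph{Motivic Chern classes of cones}, arXiv:2005.13276.

\bibitem[FRW18]{FRW18} L.~M. Fehér, R. Rimányi, and A. Weber, \emph{Characteristic classes of orbit stratifications, the axiomatic approach}, arXiv:1811.11467.

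\bibitem[Gro17]{Gro17} A. Gross, \emph{Refined tropicalizations for schön subvarieties of tori}, arXiv:1705.05719.

\bibitem[Hir66]{Hir66} F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

\bibitem[Kho77]{Kho77} A.~G. Khovanski\u\i, \emph{Newton polyhedra and toroidal varieties}, Funct. Anal. Appl. \textbf{11} (1977), 289--296.

\bibitem[Law06]{Law06} J. Lawrence, \emph{Three rings of polyhedral simple functions}, J. Res. Natl. Inst. Stand. Technol. \textbf{111} (2006), 127--134.

\bibitem[MaS15]{MaS15} L. Maxim and J. Schürmann, \emph{Characteristic classes of singular toric varieties}, Comm. Pure Appl. Math. \textbf{68} (2015), 2177--2236.

\bibitem[McM89]{McM89} P. McMullen, \emph{The polytope algebra}, Adv. Math. \textbf{78} (1989), 76--130.

\bibitem[MoS26]{MoS26} L. Monin and E. Smirnov, \emph{Polyhedral models for $K$-theory of toric and flag varieties}, arXiv:2606.07142.

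\bibitem[Mor93]{Mor93} R. Morelli, \emph{The $K$-theory of a toric variety}, Adv. Math. \textbf{100} (1993), 154--182.

\bibitem[Sal66]{Sal66} G.~T. Sallee, \emph{A valuation property of Steiner points}, Mathematika \textbf{13} (1966), 76--82.

\bibitem[Tev07]{Tev07} J. Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\end{thebibliography}

\end{document}
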